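\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sE}{{\mathcal E}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\cdh}{{\rm cdh}}
\newcommand{\hor}{{\rm hor}}
\newcommand{\wt}{\widetilde}

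\begin{document}
\title[$K$-theory of symplectic singularities]
{$K$-theory of the nilpotent cone and Serre's problem for symplectic
singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}\emph{Abstract.}
We prove that every algebraic vector bundle on the nilpotent cone of a
semisimple Lie algebra is stably trivial, provided the characteristic is zero
or exceeds the Coxeter number. More precisely, the cone is $K_0$-regular and
has no negative $K$-theory. In contrast, we construct conical symplectic
singularities with uncountable $K_0$ in every even dimension at least four.
These are hypertoric varieties, so Gubeladze's theorem on toric varieties has
no hypertoric analogue. We also show that $K_1$ detects smoothness among
conical symplectic singularities.
\end{quote}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
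By the theorem of Quillen \cite{Quillen} and Suslin \cite{Suslin}, all vector
bundles on an affine space are trivial. The spectrum of any positively graded
algebra over a field is contracted to a point by its grading, so one can pose
Serre's problem for these singular varieties as well. The answer depends on
the singularity. Srinivas \cite{Srinivas-0} showed that a normal cone over a
smooth complex curve can carry vector bundles which are not even stably
trivial. On the other hand, Gubeladze \cite{Gub} proved Anderson's conjecture
\cite{Anderson} that all vector bundles on a normal affine toric variety are
trivial.

In characteristic zero, Corti{\~n}as, Haesemeyer, Walker and Weibel
\cite{CHWW} expressed the $K$-groups of a graded algebra through the
$cdh$-cohomology of differential forms. Together with a theorem of Du Bois
\cite{DB}, their formula gives $K_0 = \Z$ for the quotient of a complex vector
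space by a finite group. For cones with complicated non-isolated
singularities, these cohomology groups are hard to compute.

A large supply of such cones comes from representation theory, in the form of
conical symplectic singularities (see \S~\ref{sec:Symp} for the definition).
The basic examples are the nilpotent cone of a semisimple Lie algebra, its
Slodowy slices, and the affine hypertoric varieties. In this text we consider
the stable form of Serre's problem for them.
\begin{enumerate}
\item
Is every vector bundle on the nilpotent cone stably trivial?
\item
Is every vector bundle on a conical symplectic singularity stably trivial?
\end{enumerate}
We show that the answer to (1) is yes and the answer to (2) is no.

\subsection{The nilpotent cone}
Let $k$ be an algebraically closed field and let $\fg$ be the Lie algebra of a
simply connected semisimple group $G$ over $k$. We assume that the
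characteristic of $k$ is either zero or larger than the Coxeter number of each
simple factor of $G$. Let $\sN \subset \fg$ be the nilpotent cone.

For $\fg = \mathfrak{sl}_2$, this is a toric surface and (1) is classical. We
know of no earlier answer for any other simple Lie algebra. The singularities
of $\sN$ are rational, so for $k = \C$ a theorem of Shen \cite{Shen} shows that
$\sN$ is $K_{1-d}$-regular, where $d = \dim(\sN)$. We improve this to
$K_0$-regularity.

\begin{thm}\label{thm:Main-1}
Let $X = \sN$, or let $k = \C$ and let $X$ be the intersection of $\sN$ with a
Slodowy slice. Then for every commutative Noetherian regular $k$-algebra $R$
and every $i \le 0$, one has
\[
K_i(R) \xrightarrow{\simeq} K_i(R \otimes_k k[X]).
\]
In particular, $X$ is $K_0$-regular and $K_i(X) = 0$ for $i < 0$.
\end{thm}

Taking for $R$ a ring of polynomials and Laurent polynomials, we obtain the
following.

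\begin{cor}\label{cor:Main-1}
For $X$ as in Theorem~\ref{thm:Main-1}, every finitely generated projective
module over $k[X][t_1, \ldots, t_a, s_1^{\pm 1}, \ldots, s_b^{\pm 1}]$ is stably
free.
\end{cor}

Our method is a stable one, and we do not prove that these modules are free.

\subsection{Hypertoric varieties}
Let $a_1, \ldots, a_n$ be vectors which generate $\Z^r$. Let the torus
$T = \G_m^r$ act on $\C[x_1, \ldots, x_n, y_1, \ldots, y_n]$ so that $x_i$ has
weight $a_i$ and $y_i$ has weight $-a_i$. The associated affine hypertoric
variety (see \cite{BD}) is
\begin{equation}\label{eqn:Hyp}
X(a) = \Spec\Bigl(\bigl(\C[x_1, \ldots, x_n, y_1, \ldots, y_n]/
(\mu_1, \ldots, \mu_r)\bigr)^T\Bigr),
\end{equation}
where $(\mu_1, \ldots, \mu_r) = \sum_i x_iy_i \, a_i$. These varieties are the
symplectic counterparts of affine toric varieties, and one might expect
Gubeladze's theorem to hold for them. It fails for generic weights.

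\begin{thm}\label{thm:Main-2}
Assume that $2 \le r \le n-2$ and that any $r$ of the vectors $a_i$ are
linearly independent. Then $X(a)$ is a conical symplectic singularity of
dimension $2(n-r)$, and $K_0(X(a))$ has a direct summand which is a complex
vector space of dimension at least $(r-1)(n-r-1)$. In particular, there are
uncountably many stable isomorphism classes of vector bundles on $X(a)$.
\end{thm}

For instance, the vectors $(1,0), (0,1), (1,1), (1,-1)$ give an example of
dimension four. This dimension is the least possible. Indeed, the singular
conical symplectic surfaces are the Kleinian singularities, and these are
finite quotients of $\C^2$.

\subsection{The group $K_1$}
Vorst's conjecture, proved in characteristic zero in \cite{CHW}, says that a
$K_{d+1}$-regular affine variety of dimension $d$ is smooth. Recent work shows
that a much weaker hypothesis is enough for special classes of singularities.
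See \cite{Shen} for local complete intersections, \cite{HH} for toric varieties
and \cite{SS} for finite quotient singularities. For conical symplectic
singularities, the group $K_1$ alone is enough.

\begin{thm}\label{thm:Main-3}
Let $X$ be a conical symplectic singularity. Then the map $K_1(\C) \to K_1(X)$
is an isomorphism if and only if $X$ is an affine space.
\end{thm}

For the nilpotent cone of $\mathfrak{sl}_2$, this is due to Srinivas
\cite{Srinivas-1}. It follows that the range $i \le 0$ in
Theorem~\ref{thm:Main-1} cannot be enlarged for the nilpotent cone of any
nonzero complex semisimple Lie algebra.

\subsection{Outline of the proofs}
In \S~\ref{sec:Review}, we recall the geometry that we need, along with the
formulas of \cite{CHWW}.

The Springer resolution of $\sN$ has infinite Tor-dimension, so one cannot push
$K$-theory forward along it. We replace it by an infinitesimal thickening,
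namely the scheme-theoretic inverse image of $\sN$ in the Grothendieck--Springer
space. This thickening has finite Tor-dimension over $\sN$. The tilting bundle
of Bezrukavnikov and Mirkovi{\'c} \cite{BM} shows that the thickening has the
same $K$-groups in degrees $\le 0$ as the resolution. This argument is given in
\S~\ref{sec:Vanish}.

In \S~\ref{sec:Hyp}, we construct classes in $H^1(\Omega^1)$ on a punctured
hypertoric cone and extend them over the weighted blow-up of the vertex. The
three theorems are deduced in \S~\ref{sec:MT}.

\section{Review of symplectic singularities and their geometry}
\label{sec:Review}
We write $K(-)$ for the non-connective $K$-theory of perfect complexes
\cite{TT}, and $NK_i(X)$ for the cokernel of the split injection
$K_i(X) \to K_i(X \times \A^1)$. A scheme $X$ is $K_i$-regular if
$K_i(X) \to K_i(X \times \A^m)$ is an isomorphism for all $m$. For a normal
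complex variety $X$, we let $\Omega^{[p]}_X$ denote the direct image of the
sheaf of $p$-forms on the smooth locus. Differential forms on complex varieties
are taken over $\C$ unless another base is indicated.

\subsection{Conical symplectic singularities}\label{sec:Symp}
A {\sl conical symplectic singularity} is a normal affine variety $X = \Spec(A)$,
with $A = \C \oplus A_1 \oplus A_2 \oplus \cdots$, together with a symplectic form
$\sigma$ on its smooth locus. One requires that $\sigma$ be homogeneous of
positive degree and extend to a regular form on a resolution of $X$. We allow
$X$ to be smooth. By \cite[Proposition~1.3]{Beauville}, such a variety has
rational Gorenstein singularities. In particular, it is Cohen--Macaulay and klt.

\subsection{The Grothendieck--Springer diagram}\label{sec:GS}
Let $k$ and $\fg$ be as in \S~\ref{sec:Intro}. Let $\fh$ be the Cartan algebra
and $W$ the Weyl group. Our assumption on $k$ implies that $|W|$ is invertible
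in $k$ and that $\fg \simeq \fg^*$ as $G$-modules. Let $\wt{\fg}$ be the smooth
variety of pairs $(x, {\mathfrak b})$, where ${\mathfrak b}$ is a Borel subalgebra
and $x \in {\mathfrak b}$. There is a commutative square
\begin{equation}\label{eqn:GS}
\xymatrix@C2pc{
\wt{\fg} \ar[r]^-{\pi} \ar[d]_{\wt{\chi}} & \fg \ar[d]^{\chi} \\
\fh \ar[r]_-{q} & \fh/W.}
\end{equation}
It has the following standard properties (see \cite{Kostant}, \cite{Slodowy}
and \cite{Jantzen}). The map $\pi$ is projective, and is {\'e}tale of degree
$|W|$ over the regular semisimple locus. The map $\wt{\chi}$ is smooth, and
$\chi$ and $q$ are flat. The origin is the only point of $q^{-1}(0)$, and $\sN$
is the scheme-theoretic fiber $\chi^{-1}(0)$.

Let now $k = \C$ and let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple. The Slodowy
slice is the affine space $S = e + \ker({\rm ad}\, f)$. We set
$\wt{S} = \wt{\fg} \times_{\fg} S$. By \cite{Slodowy}, the action map
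$G \times S \to \fg$ is smooth, $\chi|_S$ is flat with reduced fibers, and
$\wt{\chi}|_{\wt{S}}$ is smooth. In particular, $S$ meets the regular semisimple
locus. There is a $\G_m$-action on $S$ which contracts it to $e$ and preserves
$\sN \cap S$. It makes $\C[\sN \cap S]$ a positively graded algebra.

A vector bundle $\sE$ on a quasi-compact separated scheme $Y$ is called
{\sl tilting} if it generates $D_{\rm qc}(Y)$ and $\Ext^j(\sE, \sE) = 0$ for
$j > 0$. In that case, the functor $- \otimes^{\bf L}_{\End(\sE)} \sE$ is an
equivalence from perfect complexes of right $\End(\sE)$-modules to perfect
complexes on $Y$ (see \cite{Keller}). We shall use the following result.

\begin{thm}[{\cite[Theorem~1.5.1]{BM}}]\label{thm:BM}
The variety $\wt{\fg}$ carries a tilting bundle.
\end{thm}

\subsection{$K$-theory and differential forms}\label{sec:cdh}
We need the following facts about a complex variety $X$. The groups
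$H^q_{\cdh}(X, \Omega^p)$ agree with the hypercohomology of the graded pieces of
the Du Bois complex \cite{HJ}, and they have a Mayer--Vietoris sequence for every
abstract blow-up square. Furthermore:
\begin{enumerate}
\item[(a)]
If $X$ has finite quotient singularities, then
$H^q_{\cdh}(X, \Omega^p) \simeq H^q(X, \Omega^{[p]}_X)$, and every section of
$\Omega^{[p]}_X$ extends to a resolution of $X$ (\cite[\S~5]{DB}).
\item[(b)]
If $X$ has rational singularities, then
$H^q_{\cdh}(X, \sO) \simeq H^q(X, \sO_X)$ (\cite{Kovacs}).
\item[(c)]
If $X$ is klt, then $H^0_{\cdh}(X, \Omega^p) \simeq H^0(X, \Omega^{[p]}_X)$
(\cite[Theorem~5.4]{HJ}).
\end{enumerate}

The next statement is the weight two part of the computation of the $K$-groups
of graded algebras by Corti{\~n}as, Haesemeyer, Walker and Weibel.

\begin{thm}[{\cite[\S~1]{CHWW}}]\label{thm:CHWW}
Let $A = \C \oplus A_1 \oplus \cdots$ be a finitely generated normal graded
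domain and let $X = \Spec(A)$. Then
\[
\frac{H^1_{\cdh}(X, \Omega^1_{/\Q})}{d H^1_{\cdh}(X, \sO)}
\quad \mbox{and} \quad
{\rm Coker}\bigl(\Omega^1_{A/\Q} \to H^0_{\cdh}(X, \Omega^1_{/\Q})\bigr)
\]
are direct summands of $K_0(A)/K_0(\C)$ and of $K_1(A)/K_1(\C)$, respectively.
\end{thm}

\begin{cor}\label{cor:Forms}
Let $X = \Spec(A)$ be a conical symplectic singularity. Then the following hold.
\begin{enumerate}
\item
$H^1_{\cdh}(X, \Omega^1)$ is a direct summand of $K_0(A)/K_0(\C)$.
\item
${\rm Coker}(\Omega^1_{A} \to H^0(X, \Omega^{[1]}_X))$ is a direct summand of
$K_1(A)/K_1(\C)$.
\end{enumerate}
\end{cor}
\begin{proof}
Every complex variety is $cdh$-locally smooth. Hence the sequence of
$cdh$-sheaves
\[
0 \to \Omega^1_{\C/\Q} \otimes_{\C} \sO \to \Omega^1_{/\Q} \to \Omega^1 \to 0
\]
is exact. By (b), the first term has no higher cohomology on $X$, and its group
of sections is $\Omega^1_{\C/\Q} \otimes_{\C} A$. This shows that the first group
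in Theorem~\ref{thm:CHWW} is $H^1_{\cdh}(X, \Omega^1)$.

Using also (c), we see that $H^0_{\cdh}(X, \Omega^1_{/\Q})$ is an extension of
$H^0(X, \Omega^{[1]}_X)$ by $\Omega^1_{\C/\Q} \otimes_{\C} A$. This subgroup lies in
the image of $\Omega^1_{A/\Q}$, and $\Omega^1_{A/\Q} \to \Omega^1_A$ is surjective.
So the second group in Theorem~\ref{thm:CHWW} is the cokernel in (2).
\end{proof}

\section{Vanishing theorems}\label{sec:Vanish}
In this section, we prove that the $NK$-groups in degrees $\le 0$ vanish for the
special fiber of any square which behaves like ~\eqref{eqn:GS}.

\subsection{Tilting bundles and nilpotent thickenings}
We begin with a standard base change property.

\begin{lem}\label{lem:Tilt}
Let $Y$ be a quasi-compact separated scheme over a commutative ring $D$. Let
$\sE$ be a tilting bundle on $Y$ and set $\Lambda = \End(\sE)$. Let $C$ be a
commutative $D$-algebra which is Tor-independent of $Y$ over $D$. Then the
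pull-back $\sE_C$ of $\sE$ to $Y_C = Y \times_{\Spec(D)} \Spec(C)$ is tilting, and
$\End(\sE_C) = \Lambda \otimes_D C$. In particular, there is an equivalence
$K(\Lambda \otimes_D C) \simeq K(Y_C)$, which is natural in $C$.
\end{lem}
\begin{proof}
The projection $g: Y_C \to Y$ is affine, so $g_*$ is conservative on
$D_{\rm qc}(Y_C)$. By adjunction, $\sE_C = g^*\sE$ is a generator.
Tor-independent base change gives
\[
\RHom(\sE_C, \sE_C) \simeq \Lambda \otimes^{\bf L}_D C.
\]
The left side has no cohomology in negative degrees, and the right side has none
in positive degrees. Hence both are equal to $\Lambda \otimes_D C$, placed in
degree zero. The equivalences given by tensoring with $\sE_C$ commute with
extension of scalars in $C$.
\end{proof}

The groups $K_i$ with $i \le 0$ are not invariant under nilpotent thickenings of
non-affine schemes in general. A tilting bundle restores this invariance.

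\begin{lem}\label{lem:Nil}
Let $Y$ be a flat, quasi-compact and separated $D$-scheme which carries a tilting
bundle. Let $C \to C'$ be a surjection of commutative $D$-algebras with nilpotent
kernel. Then $K_i(Y_C) \to K_i(Y_{C'})$ is an isomorphism for all $i \le 0$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:Tilt}, this is the map
$K_i(\Lambda \otimes_D C) \to K_i(\Lambda \otimes_D C')$. It is induced by a
surjection of associative rings with nilpotent kernel. Such a surjection induces
an isomorphism on $K_0$, by lifting of idempotents. The same holds after adjoining
polynomial and Laurent variables, and hence for all negative $K$-groups
(see \cite[Chap.~XII]{Bass}).
\end{proof}

\subsection{The transfer argument}
Let $k$ be a field. Consider a commutative square of separated $k$-schemes of
finite type
\begin{equation}\label{eqn:Square}
\xymatrix@C2pc{
\wt{Y} \ar[r]^-{\pi} \ar[d]_{\wt{\chi}} & Y \ar[d]^{\chi} \\
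B' \ar[r]_-{q} & B}
\end{equation}
and a point $b \in B(k)$. We make the following assumptions.
\begin{enumerate}
\item[(i)]
$B$ and $B'$ are affine, $\chi$ and $q$ are flat, and $\wt{\chi}$ is smooth.
\item[(ii)]
The fiber $q^{-1}(b)$ has only one point $b'$, and $b'$ is $k$-rational.
\item[(iii)]
$Y$ is an affine space and $\pi$ is projective. Over some dense open subset of $Y$,
the map $\pi$ is finite flat of a degree $m$ which is invertible in $k$.
\item[(iv)]
$\wt{Y}$ carries a tilting bundle.
\end{enumerate}
We form the scheme-theoretic fibers
\[
X = \chi^{-1}(b), \qquad Z = \pi^{-1}(X) = \wt{\chi}^{-1}(q^{-1}(b)), \qquad
\wt{X} = \wt{\chi}^{-1}(b').
\]
Thus $\wt{X}$ is smooth over $k$, and $Z$ is a nilpotent thickening of $\wt{X}$.
In the rest of this section, a subscript $R$ denotes base change from $k$ to a
commutative Noetherian $k$-algebra $R$.

\begin{lem}\label{lem:Transfer}
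Let $\rho: Z_R \to X_R$ be the map induced by $\pi$. Then the kernel of
$\rho^*: K_i(X_R) \to K_i(Z_R)$ is annihilated by $m$, for every $i \in \Z$.
\end{lem}
\begin{proof}
Both $Y$ and $\wt{Y}$ are flat over $B$. We therefore have
\[
{\bf L}\pi^*\sO_X \simeq {\bf L}\pi^*(\sO_Y \otimes^{\bf L}_{\sO_B} k(b)) \simeq
\sO_{\wt{Y}} \otimes^{\bf L}_{\sO_B} k(b) \simeq \sO_Z.
\]
This says that $X$ and $\wt{Y}$ are Tor-independent over $Y$. Since $R$ is flat
over $k$, so are $X_R$ and $\wt{Y}$.

The map $\pi$ is projective, and it has finite Tor-dimension because $Y$ is
regular. Its Tor-independent base change $\rho$ has the same two properties. It
follows that ${\bf R}\rho_*$ preserves perfect complexes and defines a map
$\rho_*: K(Z_R) \to K(X_R)$. By the projection formula, $\rho_*\rho^*$ is
multiplication by the class of ${\bf R}\rho_*\sO_{Z_R}$. By base change, this
class is the pull-back of $[{\bf R}\pi_*\sO_{\wt{Y}}] \in K_0(Y)$. We refer to
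\cite[3.16--3.18]{TT} for these facts.

As $Y$ is an affine space, the rank gives an isomorphism $K_0(Y) \simeq \Z$. Hence
$[{\bf R}\pi_*\sO_{\wt{Y}}] = m$ and $\rho_*\rho^* = m$.
\end{proof}

\begin{prop}\label{prop:Vanish}
If $R$ is regular, then $NK_i(X_R) = 0$ for all $i \le 0$.
\end{prop}
\begin{proof}
Let $C$ be the coordinate ring of $q^{-1}(b)$. By (ii), it is an Artinian local
$k$-algebra with residue field $k$. We apply Lemma~\ref{lem:Nil} to the flat
$k[B']$-scheme $\wt{Y}$ and to the surjections $C \otimes_k R \to R$ and
$C \otimes_k R[t] \to R[t]$. This gives
\[
NK_i(Z_R) \xrightarrow{\simeq} NK_i(\wt{X}_R) \quad \mbox{for} \ i \le 0.
\]
The scheme $\wt{X}_R$ is smooth over $R$, and hence is regular and Noetherian. So
the group on the right is zero.

Identify $NK_i(X_R)$ with the kernel of the map $K_i(X_{R[t]}) \to K_i(X_R)$ given by
$t \mapsto 0$. We have just shown that this subgroup maps to zero in
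$K_i(Z_{R[t]})$. By Lemma~\ref{lem:Transfer} for the ring $R[t]$, it is annihilated by
$m$. On the other hand, $X_R$ is the spectrum of a $\Z[1/m]$-algebra, and the
$NK$-groups of such an algebra are $\Z[1/m]$-modules by a theorem of Weibel
\cite{Weibel}. We conclude that $NK_i(X_R) = 0$.
\end{proof}

\section{Analysis of $H^1_{\cdh}(X, \Omega^1)$ for hypertoric varieties}
\label{sec:Hyp}
Throughout this section, we keep the hypotheses of Theorem~\ref{thm:Main-2}. We let
$M \subset \A^{2n}$ be the closed subscheme defined by $\mu_1, \ldots, \mu_r$. We set
$A = \C[M]^T$ and $X = X(a) = \Spec(A)$. All rings are graded by
$\deg(x_i) = \deg(y_i) = 1$. Let $U \subset X$ be the complement of the vertex, and
let $M^{\circ} \subset M$ be the inverse image of $U$. We write $\ft$ for the Lie algebra
of $T$, so that $a_i \in \ft^*$.

\subsection{The geometry of $M$}

\begin{lem}\label{lem:M}
The scheme $M$ is a normal variety of dimension $2n-r$. The open subset $M^{\circ}$ is
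smooth, and its complement has codimension at least two. On $M^{\circ}$, the
differentials $d\mu_1, \ldots, d\mu_r$ are everywhere linearly independent and $T$ acts
with finite stabilizers.
\end{lem}
\begin{proof}
For a point $z = (x,y) \in M$, let $I(z)$ be the set of indices $i$ such that
$(x_i,y_i) \ne (0,0)$. If $|I(z)| \ge r$, the vectors $a_i$ with $i \in I(z)$ span
$\ft^*$. In this case, the stabilizer of $z$ is finite and the $d\mu_j$ are linearly
independent at $z$.

Suppose that $|I(z)| < r$. Then the vectors $a_i$ with $i \in I(z)$ are linearly
independent, so the equation $\sum_i x_iy_i \, a_i = 0$ forces $x_iy_i = 0$ for all $i$.
Such points therefore form a set of dimension at most $r-1$. The nonzero coordinates of
$z$ have linearly independent weights, so every non-constant invariant monomial vanishes
at $z$. That is, $z \notin M^{\circ}$.

Every component of $M$ has dimension at least $2n-r$, and $2n-r \ge r+4$. It follows that
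$M$ is a complete intersection of dimension $2n-r$ which is regular in codimension one.
So $M$ is normal. It is connected because it is a cone, and hence it is irreducible.

Finally, the invariants $x_iy_i$ all vanish on $M \setminus M^{\circ}$. This set thus has
dimension at most $n$, and codimension at least $n-r \ge 2$ in $M$.
\end{proof}

In particular, $X$ is normal of dimension $2(n-r)$.

\subsection{Forms on the weighted blow-up}
Suppose that a torus $H$ acts on a smooth variety $P$ with finite stabilizers, and that
there is a geometric quotient $P \to P/H$ which is an affine morphism. Let
$\Omega^p_{P, \hor} \subset \Omega^p_P$ be the subsheaf of forms which are killed by
contraction with the Lie algebra of $H$. By Luna's slice theorem \cite{Luna}, the variety
$P/H$ is {\'e}tale locally the quotient of a smooth slice by a finite stabilizer. The
reflexive forms on such a quotient are the invariant forms on the slice \cite{Knighten}.
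Since taking $H$-invariants is exact, we obtain
\begin{equation}\label{eqn:Hor}
H^q(P/H, \Omega^{[p]}_{P/H}) \simeq H^q(P, \Omega^p_{P, \hor})^H.
\end{equation}

This applies to the action of $T$ on $M^{\circ}$, whose quotient is $U$. We shall also
apply it to $H = T \times \G_m$, acting on $M^{\circ} \times \A^1$ by
\[
(t, \lambda) \cdot (z,u) = (\lambda t z, \lambda^{-1}u).
\]
The stabilizers are finite. Indeed, some homogeneous invariant of positive degree is
nonzero at $z$, and this leaves only finitely many possibilities for $\lambda$. For a
homogeneous $f \in A$ of positive degree, the ring of $H$-invariants of
$\C[M][f^{-1}][u]$ is $\bigoplus_{j \ge 0} A[f^{-1}]_j u^j$. So the quotient
\[
V = (M^{\circ} \times \A^1)/H
\]
is the weighted blow-up of $X$ at its vertex. The map $V \to X$ is proper, and it
identifies the open subset $\{u \neq 0\}$ with $U$. Its reduced fiber over the vertex is
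$E = M^{\circ}/H = \Proj(A)$. Both $V$ and $E$ have finite quotient singularities.

Scaling $u$ defines an action of $\C^*$ on $V$. It is trivial on $E$, and on $U$ it is the
action given by the grading. A subscript $j$ will denote the part of weight $j$ for this
action.

\begin{lem}\label{lem:Extend}
For all $p, q \ge 0$ and $j \ge 1$, the restriction map
\[
H^q(V, \Omega^{[p]}_V)_j \to H^q(U, \Omega^{[p]}_U)_j
\]
is an isomorphism.
\end{lem}
\begin{proof}
Consider the direct images on $M^{\circ}$ of the sheaves of $p$-forms on
$M^{\circ} \times \A^1$ and on $M^{\circ} \times \G_m$. Grade them by giving weight one to
$u$ and $du$. For $j \ge 1$, the part of weight $j$ of either sheaf is
\[
u^j \, \Omega^p_{M^{\circ}} \ \oplus \ u^{j-1}du \wedge \Omega^{p-1}_{M^{\circ}}.
\]
A form is horizontal if and only if it is so on the dense open subset $\{u \ne 0\}$. So the
horizontal subsheaves also agree in weight $j$. Both projections to $M^{\circ}$ are affine,
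and we conclude by ~\eqref{eqn:Hor}.
\end{proof}

\begin{lem}\label{lem:Symp}
The variety $X$ is a conical symplectic singularity, and $H^1(U, \sO_U) = 0$.
\end{lem}
\begin{proof}
Up to sign, $(\mu_1, \ldots, \mu_r)$ is the moment map for the form
$\sum_i dx_i \wedge dy_i$. By Lemma~\ref{lem:M} and Hamiltonian reduction, the restriction
of this form to $M^{\circ}$ is invariant and horizontal, and is symplectic on every slice.
It thus defines a closed form $\sigma \in H^0(U, \Omega^{[2]}_U)_2$.

A finite group of symplectic automorphisms contains no reflections. Hence the map from a
slice to its quotient is {\'e}tale over the smooth locus of the quotient, and $\sigma$ is
non-degenerate on the smooth locus of $U$. As the vertex has codimension at least two,
$\sigma$ is a symplectic form on the smooth locus of $X$.

By Lemma~\ref{lem:Extend}, the form $\sigma$ extends to a section of $\Omega^{[2]}_V$. By
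\S~\ref{sec:cdh}(a), it then extends to a resolution of $V$, which is also a resolution of
$X$. This proves the first assertion. It follows that $A$ is Cohen--Macaulay of dimension at
least four. So its second local cohomology at the vertex, which is $H^1(U, \sO_U)$,
vanishes.
\end{proof}

\subsection{Classes of weight two}

\begin{lem}\label{lem:Count}
We have $\dim_{\C} H^1(U, \Omega^{[1]}_U)_2 \ge (r-1)(n-r-1)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:M}, there are $T$-equivariant exact sequences of vector bundles
\begin{equation}\label{eqn:Conormal}
0 \to \sO_{M^{\circ}}^{\oplus r} \xrightarrow{d\mu}
\Omega^1_{\A^{2n}}|_{M^{\circ}} \to \Omega^1_{M^{\circ}} \to 0,
\end{equation}
\begin{equation}\label{eqn:Euler}
0 \to \Omega^1_{M^{\circ}, \hor} \to \Omega^1_{M^{\circ}} \xrightarrow{c}
\ft^* \otimes_{\C} \sO_{M^{\circ}} \to 0.
\end{equation}
Here $c(dx_i) = a_i \otimes x_i$ and $c(dy_i) = - a_i \otimes y_i$. Using ~\eqref{eqn:Hor} and
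the equality $H^0(U, \sO_U) = A$, we get from ~\eqref{eqn:Euler} an exact sequence
\begin{equation}\label{eqn:Count}
H^0(M^{\circ}, \Omega^1_{M^{\circ}})^T_2 \xrightarrow{c} \ft^* \otimes_{\C} A_2 \to
H^1(U, \Omega^{[1]}_U)_2.
\end{equation}

Since $r \ge 2$, any two of the vectors $a_i$ are linearly independent. So the only invariant
monomials of degree two are the $x_iy_i$. In $A_2$, they are subject to exactly the $r$
independent relations $\mu_j = 0$. The middle term of ~\eqref{eqn:Count} therefore has
dimension $r(n-r)$.

We now bound the image of $c$. By Lemma~\ref{lem:Symp}, we have
$H^1(M^{\circ}, \sO_{M^{\circ}})^T = H^1(U, \sO_U) = 0$. So ~\eqref{eqn:Conormal} shows that
every invariant $1$-form on $M^{\circ}$ lifts to an invariant section of
$\Omega^1_{\A^{2n}}|_{M^{\circ}}$. By Lemma~\ref{lem:M}, the module of all sections of this
bundle is the free $\C[M]$-module on the $dx_i$ and $dy_i$. It follows that the first term of
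~\eqref{eqn:Count} is spanned by the forms $y_i dx_i$ and $x_i dy_i$.

The image of $c$ is thus spanned by the $n$ elements $a_i \otimes x_iy_i$. Their sum is zero
in $\ft^* \otimes_{\C} A_2$, by the equations of $M$. Hence the cokernel of $c$ in
~\eqref{eqn:Count} has dimension at least
\[
r(n-r) - (n-1) = (r-1)(n-r-1). \qedhere
\]
\end{proof}

\begin{prop}\label{prop:H1}
We have $\dim_{\C} H^1_{\cdh}(X, \Omega^1) \ge (r-1)(n-r-1)$.
\end{prop}
\begin{proof}
The Mayer--Vietoris sequence for the abstract blow-up $V \to X$, together with
\S~\ref{sec:cdh}(a), gives an exact sequence of complex vector spaces
\[
H^1_{\cdh}(X, \Omega^1) \to H^1(V, \Omega^{[1]}_V) \to H^1(E, \Omega^{[1]}_E).
\]
The second map is $\C^*$-equivariant, and $\C^*$ acts trivially on its target. So the image of
the first map contains $H^1(V, \Omega^{[1]}_V)_2$. We now apply Lemmas~\ref{lem:Extend} and
~\ref{lem:Count}.
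\end{proof}

\section{The main theorems}\label{sec:MT}

\subsection{Proof of Theorem~\ref{thm:Main-1}}
We first check that $X$ is the special fiber of a square ~\eqref{eqn:Square} which satisfies
(i)--(iv), with $b = 0$ and $m = |W|$. For $X = \sN$, we take the square ~\eqref{eqn:GS} and use
\S~\ref{sec:GS} and Theorem~\ref{thm:BM}.

For $X = \sN \cap S$, we replace $\fg$ and $\wt{\fg}$ in ~\eqref{eqn:GS} by $S$ and $\wt{S}$. The
conditions (i)--(iii) were recalled in \S~\ref{sec:GS}. To prove (iv), it is enough by
Lemma~\ref{lem:Tilt} to show that $S$ and $\wt{\fg}$ are Tor-independent over $\fg$. The
inclusion of $S$ factors as
\[
S = \{1\} \times S \hookrightarrow G \times S \to \fg.
\]
The second map is flat. Since $\pi$ is $G$-equivariant, its base change along this map is the
product map $G \times \wt{S} \to G \times S$. This product map is Tor-independent of
$\{1\} \times S$, because its source and target are flat over $G$. This proves (iv).

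Let now $A = R \otimes_k k[X]$ and let $i \le 0$. Proposition~\ref{prop:Vanish} gives
$NK_i(A) = 0$. We finish with the homotopy trick of Swan and Weibel. The ring $A$ is positively
graded with $A_0 = R$. Let $\phi: A \to A[t]$ be the homomorphism which sends $f \in A_j$ to
$ft^j$. Since $NK_i(A) = 0$, the evaluations at $t = 0$ and $t = 1$ induce the same map
$K_i(A[t]) \to K_i(A)$. Composing with $\phi$, we see that $A \to A_0 \to A$ induces the identity
of $K_i(A)$. The composite $A_0 \to A \to A_0$ is the identity as well. Hence
$K_i(R) \xrightarrow{\simeq} K_i(A)$.

Taking $R = k$ gives $K_0(X) = \Z$ and $K_i(X) = 0$ for $i < 0$. Taking for $R$ a polynomial ring
over $k$ gives the $K_0$-regularity of $X$.
$\hfill\square$

\vskip .3cm

{\sl Proof of Corollary~\ref{cor:Main-1}:}
The ring $R = k[t_1, \ldots, t_a, s_1^{\pm 1}, \ldots, s_b^{\pm 1}]$ is regular and has $K_0(R) = \Z$.
By Theorem~\ref{thm:Main-1}, the group $K_0(R \otimes_k k[X])$ is generated by the class of the free
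module of rank one. This is the assertion.
$\hfill\square$

\subsection{Proof of Theorem~\ref{thm:Main-2}}
By Lemmas~\ref{lem:M} and ~\ref{lem:Symp}, the variety $X = X(a)$ is a conical symplectic singularity
of dimension $2(n-r)$. Corollary~\ref{cor:Forms}(1) shows that $H^1_{\cdh}(X, \Omega^1)$ is a direct
summand of $K_0(X)/K_0(\C)$, which is in turn a direct summand of $K_0(X)$. By
Proposition~\ref{prop:H1}, its dimension is at least $(r-1)(n-r-1) \ge 1$. As $X$ is affine, every
element of $K_0(X)/K_0(\C)$ is the class of a vector bundle. This gives the last assertion.
$\hfill\square$

\subsection{Proof of Theorem~\ref{thm:Main-3}}
If $X$ is an affine space, then $K_1(\C) \simeq K_1(X)$ by homotopy invariance. Conversely, let
$X = \Spec(A)$ have dimension $2d$ and suppose that $K_1(\C) \simeq K_1(A)$. Let $\ell > 0$ be the
degree of $\sigma$ and let $\xi$ be the Euler vector field of the grading. The contraction
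$\theta = \ell^{-1} \iota_{\xi}\sigma$ is a section of $\Omega^{[1]}_X$, and Cartan's formula gives
$d\theta = \sigma$.

By Corollary~\ref{cor:Forms}(2), the form $\theta$ is the image of a K{\"a}hler differential. Hence
$\sigma^d = (d\theta)^d$ is the image of an element of $\Omega^{2d}_A$. Now $\sigma^d$ is a free
generator of $\Omega^{[2d]}_X$. So there are $f_1, \ldots, f_{2d} \in A$ such that
\[
df_1 \wedge \cdots \wedge df_{2d} = g \, \sigma^d,
\]
where $g \in A$ does not vanish at the vertex. On the smooth locus of $X_g = \Spec(A[g^{-1}])$, the
$df_j$ form a basis of the cotangent bundle. Since $X_g$ is normal, the dual vector fields extend to
derivations $\partial_1, \ldots, \partial_{2d}$ of $A[g^{-1}]$. They satisfy
$\partial_i(f_j) = \delta_{ij}$.

Suppose that the singular locus of $X_g$ has an irreducible component $\Sigma$. By a theorem of
Seidenberg \cite{Seidenberg}, every $\C$-linear derivation of $A[g^{-1}]$ preserves the prime ideal of
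$\Sigma$. The $\partial_i$ therefore induce derivations of the function field $\C(\Sigma)$. These are
linearly independent over $\C(\Sigma)$, because $\partial_i(f_j) = \delta_{ij}$. We get
$\dim(\Sigma) \ge 2d$, which is absurd.

Hence $X$ is smooth at its vertex. A positively graded $\C$-algebra which is regular at its vertex is a
polynomial ring, so $X$ is an affine space.
$\hfill\square$

\begin{thebibliography}{99}

\bibitem{Anderson} D. F. Anderson, {\sl Projective modules over subrings of $k[X,Y]$ generated by
monomials}, Pacific J. Math. {\bf 79} (1978), 5--17.

\bibitem{Bass} H. Bass, {\sl Algebraic $K$-theory}, W. A. Benjamin, New York, 1968.

\bibitem{Beauville} A. Beauville, {\sl Symplectic singularities}, Invent. Math. {\bf 139} (2000),
541--549.

\bibitem{BM} R. Bezrukavnikov and I. Mirkovi{\'c}, {\sl Representations of semisimple Lie algebras in
prime characteristic and the noncommutative Springer resolution}, Ann. of Math. (2) {\bf 178} (2013),
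835--919.

\bibitem{BD} R. Bielawski and A. Dancer, {\sl The geometry and topology of toric hyperk{\"a}hler
manifolds}, Comm. Anal. Geom. {\bf 8} (2000), 727--760.

\bibitem{CHWW} G. Corti{\~n}as, C. Haesemeyer, M. Walker and C. Weibel, {\sl $K$-theory of cones of
smooth varieties}, J. Algebraic Geom. {\bf 22} (2013), 13--34.

\bibitem{CHW} G. Corti{\~n}as, C. Haesemeyer and C. Weibel, {\sl $K$-regularity, $cdh$-fibrant Hochschild
homology, and a conjecture of Vorst}, J. Amer. Math. Soc. {\bf 21} (2008), 547--561.

\bibitem{DB} P. Du Bois, {\sl Complexe de de Rham filtr{\'e} d'une vari{\'e}t{\'e} singuli{\`e}re},
Bull. Soc. Math. France {\bf 109} (1981), 41--81.

\bibitem{Gub} J. Gubeladze, {\sl The Anderson conjecture and a maximal class of monoids over which
projective modules are free}, Mat. Sb. {\bf 135} (1988), 169--185.

\bibitem{HH} C. Haesemeyer and G. Henderson-Walshe, {\sl $K_2$-regularity is equivalent to smoothness for
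toric varieties}, arXiv:2608.27761.

\bibitem{HJ} A. Huber and C. J{\"o}rder, {\sl Differential forms in the h-topology}, Algebr. Geom.
{\bf 1} (2014), 449--478.

\bibitem{Jantzen} J. C. Jantzen, {\sl Nilpotent orbits in representation theory}, in: Lie theory,
Progr. Math. {\bf 228}, Birkh{\"a}user, 2004, 1--211.

\bibitem{Keller} B. Keller, {\sl Deriving DG categories}, Ann. Sci. {\'E}cole Norm. Sup. (4) {\bf 27}
(1994), 63--102.

\bibitem{Knighten} C. Knighten, {\sl Differentials on quotients of algebraic varieties}, Trans. Amer.
Math. Soc. {\bf 177} (1973), 65--89.

\bibitem{Kostant} B. Kostant, {\sl Lie group representations on polynomial rings}, Amer. J. Math.
{\bf 85} (1963), 327--404.

\bibitem{Kovacs} S. Kov{\'a}cs, {\sl Rational, log canonical, Du Bois singularities: on the conjectures of
Koll{\'a}r and Steenbrink}, Compositio Math. {\bf 118} (1999), 123--133.

\bibitem{Luna} D. Luna, {\sl Slices {\'e}tales}, M{\'e}m. Soc. Math. France {\bf 33} (1973), 81--105.

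\bibitem{Quillen} D. Quillen, {\sl Projective modules over polynomial rings}, Invent. Math. {\bf 36}
(1976), 167--171.

\bibitem{SS} M. Satriano and W. Shen, {\sl $K$-regularity for finite quotient singularities},
arXiv:2609.21043.

\bibitem{Seidenberg} A. Seidenberg, {\sl Differential ideals in rings of finitely generated type},
Amer. J. Math. {\bf 89} (1967), 22--42.

\bibitem{Shen} W. Shen, {\sl On higher Du Bois singularities and $K$-regularity}, arXiv:2504.12402.

\bibitem{Slodowy} P. Slodowy, {\sl Simple singularities and simple algebraic groups}, Lecture Notes in
Math. {\bf 815}, Springer, 1980.

\bibitem{Srinivas-0} V. Srinivas, {\sl Vector bundles on the cone over a curve}, Compositio Math.
{\bf 47} (1982), 249--269.

\bibitem{Srinivas-1} V. Srinivas, {\sl $K_1$ of the cone over a curve}, J. Reine Angew. Math. {\bf 381}
(1987), 37--50.

\bibitem{Suslin} A. Suslin, {\sl Projective modules over polynomial rings are free}, Dokl. Akad. Nauk SSSR
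{\bf 229} (1976), 1063--1066.

\bibitem{TT} R. Thomason and T. Trobaugh, {\sl Higher algebraic $K$-theory of schemes and of derived
categories}, in: The Grothendieck Festschrift III, Progr. Math. {\bf 88}, Birkh{\"a}user, 1990, 247--435.

\bibitem{Weibel} C. Weibel, {\sl Mayer--Vietoris sequences and module structures on $NK_*$}, in: Algebraic
$K$-theory (Evanston, 1980), Lecture Notes in Math. {\bf 854}, Springer, 1981, 466--493.

\end{thebibliography}

\end{document}
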